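# One-Bit Noise Shaping Attains the Entropy Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-bit converter running at $L$ times the Nyquist rate cannot have error smaller than about $2^{-L}$. With a low-pass filter as the decoder, the best published schemes reach $2^{-0.102L}$. We show that the entropy limit is attained if the converter uses a small subtractive dither, independent of the input. For every input of amplitude at most $\mu$, on a record of length polynomial in $L$, there is with high probability a $\pm1$ sequence on the uniform grid whose error is $2^{-(1-\mu-o(1))L}$. Without dither we obtain the worst-case exponent $(1-\mu)/2$. The proof first shows that filtered random bits have almost full entropy. It then removes the remaining deficit by an induction on the window length, driven by sparse integer relations that come from the Jacobi theta function.

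## I. Introduction

An oversampled converter trades amplitude resolution for speed. In the extreme case it emits one bit per sample, and a low-pass filter turns the bits back into a signal. The basic question is how much of the information in these bits can be turned into accuracy.

If the quantizer is replaced by additive Gaussian noise, essentially all of it can. Ordentlich and Erez [1] showed that the sigma-delta test channel of rate $R$, with a two-level noise transfer function, has mean-squared error of order $\sigma_X^2 2^{-2RL}$. A real quantizer overloads, and their scalar scheme spends extra bits to make this rare. A one-bit quantizer has no extra bits, and they leave this case open.

This paper shows that one bit per sample supports the exponent of the test channel, provided the bits of a record are chosen jointly.

### A. Connection to Previous Work

Daubechies and DeVore [2] constructed stable one-bit modulators of every order. Güntürk [3] obtained error $2^{-\rho L}$ with $\rho\approx0.076$. Deift, Güntürk and Krahmer [4] raised this to $0.102$ for small amplitudes, which is the best published exponent we know of. Counting gives $\rho\le1$ [3], [5], and [4] records the tightness of this bound as open. For amplitude $\mu$, Krahmer and Ward [6] lowered the worst-case bound to the binary entropy of $(1+\mu)/2$. Nearly optimal rates are known for random frames with specially weighted decoders [7], but those decoders are not low-pass filters.

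Several of our tools are borrowed. Section IV adapts Hochman's self-convolution argument for self-similar measures [8]. Proposition 3 uses the sparse feedback filters of [3]. The counting in Proposition 6 is of Erdős–Kahane type (see [9]). Proposition 7 uses the Margulis–Russo formula, and Proposition 8 is a variant of reverse hypercontractivity [10], [11].

### B. Contributions

We keep the setting of [1, Theorem 4]: a finite record, a subtractive dither, a low-pass decoder and a small probability of overload. Theorem 1 gives every exponent below $1-\mu$ with exactly one bit per sample and no side information. Since the input may be scaled down, the optimal exponent in this setting is $1$. Theorem 2 removes both the dither and the overload event, and gives every exponent below $(1-\mu)/2$ for all inputs.

These are existence theorems. The encoder sees the whole record, whose length may be any fixed power of $L$, and we give no efficient search. The worst-case exponent without dither is not determined: for small amplitudes it lies between $1/2$ and $1$.

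## II. Main Result

Sequences are identified with series in the delay $z$, so products are convolutions. We write $\langle\cdot,\cdot\rangle$ for the inner product, $|\cdot|_p$ for the $\ell^p$ norm, and $\|x\|$ for the distance from $x$ to $\mathbb Z$. Logarithms are natural. The letter $C$ denotes constants that depend on neither $L$ nor any window length.

Fix $A\ge5$, $0<r<\log2$, and a smooth, even, compactly supported $\chi\ge0$ with $\int\chi=1$. Let
$$S_L(z)=\exp\Big(-r\int\frac{e^{i\omega}+z}{e^{i\omega}-z}\,L\chi(L\omega)\,d\omega\Big).$$
This filter is causal, $S_L(0)=e^{-r}$, and $|S_L(e^{i\omega})|=e^{-2\pi rL\chi(L\omega)}$. Thus $e^rS_L$ is a smoothed version of the two-level filter of [1]. If $\rho\log2<r$, we can choose $\chi$ so that
$$|S_L(e^{i\omega})|\le2^{-\rho L}\qquad(|\omega|\le\pi/L).\tag{1}$$

A vector indexed by the record $[0,N)$ is *shaped* if it agrees there with $S_Lu$, for a two-sided sequence $u$ with $|u_t|\le L^C(1+|t|)$. Throughout, $N\le L^A$ and $L$ is large. The following covering statement is proved in Sections III–VII.

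**Proposition 1.** Let $0<p<1$ and $r<p\log2$. There is $\delta\in[L^{-C},L^{-1}]$ with the following property. Let $\mathcal A\subset[0,N)$ and $y\in[-2,2]^N$ be random. Assume that the pairs $(1_{t\in\mathcal A},y_t)$ are independent, $\Pr(t\in\mathcal A)=p$ and $\mathbb Ey_t=0$. Then, with probability at least $0.8$, all but a fraction $L^{-1/C}$ of the vectors $\zeta\in[-\delta,\delta]^N$ admit a vector $q$, equal to $\pm1$ on $\mathcal A$ and to $0$ elsewhere, such that $q-y-\zeta$ is shaped.

**Theorem 1.** Let $\mu\ge0$ and $0<\rho<1-\mu$. There are a filter $S_L$ satisfying (1) and $\delta\in[L^{-C},L^{-1}]$ such that the following holds for every $x\in[-\mu,\mu]^N$. If the dither $\zeta$ is uniform on $[-\delta,\delta]^N$, then with probability at least $1-L^{-1/C}$ there is $q\in\{\pm1\}^N$ such that $q-\zeta-x$ is shaped.

*Proof.* Choose $\rho<r/\log2<p<1-\mu$ and draw $\mathcal A$. Let $\Delta_t=0$ on $\mathcal A$, and elsewhere let $\Delta_t$ be independent signs with mean $x_t/(1-p)$. Apply Proposition 1 to $y=x-\Delta$, fix a successful realization, and add $\Delta$ to the resulting $q$. ∎

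**Theorem 2.** Let $\mu\ge0$ and $0<\rho<(1-\mu)/2$. There is a filter $S_L$ satisfying (1) such that for every $x\in[-\mu,\mu]^N$ there is $q\in\{\pm1\}^N$ with $q-x$ shaped.

*Proof.* We use Steinhaus's argument. Choose $\rho<r/\log2<p<(1-\mu)/2$. Draw disjoint sets $\mathcal A_1,\mathcal A_2$, each of density $p$. Let $\Delta$ vanish on both, and elsewhere consist of independent signs with mean $x_t/(1-2p)$. With probability at least $0.6$, Proposition 1 succeeds for both $(\mathcal A_1,x-\Delta)$ and $(\mathcal A_2,0)$. Each then covers more than half of the cube, so some $\zeta$ is covered by the first while $-\zeta$ is covered by the second. Take $q=q_1+q_2+\Delta$. ∎

Now fix a kernel $\varphi$ with $|\varphi(t)|\le Ce^{-\sqrt{|t|}}$, whose Fourier transform equals $1$ on $[-\pi,\pi]$ and vanishes outside $(1+\epsilon)[-\pi,\pi]$. Put $\varphi_L(t)=\varphi(t/L)/L$.

**Corollary 1.** Let $(1+\epsilon)\rho<1-\mu$, and let $x$ be bounded by $\mu$ and band-limited to $[-\pi/L,\pi/L]$. With probability at least $1-L^{-1/C}$ over the dither, there is $q\in\{\pm1\}^N$ such that
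$$\Big|x_m-\sum_{t=0}^{N-1}\varphi_L(m-t)(q_t-\zeta_t)\Big|\le2^{-\rho L}\qquad(L^4\le m<N-L^4).$$
If $(1+\epsilon)\rho<(1-\mu)/2$, the same bound can always be met with $\zeta=0$.

*Proof.* Apply the theorems with $L'=L/(1+\epsilon)$ and an exponent $\rho'>(1+\epsilon)\rho$. The Fourier transform of $\varphi_LS_{L'}$ and its first three derivatives are at most $L^C2^{-\rho'L'}$. The same type of bound therefore holds for $\varphi_LS_{L'}u$ on the record. The terms with $t\notin[0,N)$ contribute at most $L^Ce^{-L^{3/2}}$. ∎

**Remark 1.** Dither cannot raise the exponent above $1$. There is a family of $2^{(\rho-o(1))N}$ admissible inputs whose mutual distances on the inner part of the record exceed $2^{1-\rho L}$ when $N=L^A$. Some single dither value serves half of them, and these need distinct bit sequences.

**Remark 2.** Take any process in the compound Gaussian class of [1] and scale it by $\mu/(\sigma_X\log L)$. It is bounded by $\mu$ on the record with probability tending to one. Hence, for every $\rho<1$, one bit per sample gives mean-squared error at most $\sigma_X^22^{-2\rho L}$ given no overload, and the overload probability tends to zero.

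## III. Properties of the Shaping Filter

As $L\to\infty$, $S_L$ converges coefficientwise to the inner function
$$S(z)=\exp\Big(-r\frac{1+z}{1-z}\Big).$$
We use three consequences of the definition of $S_L$.

- $S_L$ is analytic and zero-free off an arc of length $O(1/L)$ about $1$. Also $|\log S_L(z)|\le C/|1-z|$ for $C/L\le|1-z|\le3$.
- On $|z|=1-1/T$ we have $\big|\log|S_L/S|\big|\le CT^3/L^2$. This follows by expanding the Poisson kernel, since $\chi$ is even.
- On the unit circle the $j$th derivative of $S_L$ is at most $C\min(L,1/|\omega|)^{2j}$. So for even $k$, the filter $H_k=(1-z)^kS_L$ has $k/2$ bounded derivatives, and $|(H_k)_t|\le C(1+t)^{-k/2}$.

Only times below $L^{3A}$ will matter, and pointwise bounds refer to such times. Put $\kappa=1/(6A)$.

**Proposition 2.** Let $k\ge6$ be even, and let $f$ be bounded and supported on $[t_0,\infty)$, where $0\le t_0<L^{3A}$. Then $(1-z)^{2k}f=H_kU+R$, where $U$ and $R$ are supported on $[0,\infty)$ and
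$$U_m=\sum_jf_j(H_k)_{j+k-m},\qquad |R_t|\le C|f|_\infty\big((1+t)(1+t_0)\big)^{-\kappa k}.$$
If $f=z^{t_0}$, then also $|R|_1\le C\big((1+t_0)^{2-k/2}+L^{-k}\big)$.

*Proof.* On the circle, $(1-z)^{2k}=z^kH_k(z)H_k(1/z)+E$ with $E=(1-z)^{2k}(1-|S_L|^2)$. The function $E$ is supported on $|\omega|\le C/L$, and $k/2$ differentiations give $|E_t|\le CL^{-k}(1+|t|)^{-k/2}$.

Split $z^kH_k(1/z)f=U+U^-$ at time $0$. Then $R=H_kU^-+Ef$, and this vanishes at negative times. For $t\ge0$ its first term is at most $C|f|_\infty(1+t)^{-k/2}(1+t_0)^{2-k/2}$. Both bounds follow. ∎

We now fix the parameters. Let $c=10^{-6}/A$. Choose an even $k$, an even $k'$, an initial length $s_0$ divisible by $4$, and finally $L$, each sufficiently large in terms of the preceding ones. For a window $[0,s)$ with $s_0\le s\le L^{2A}$, put
$$n=\lceil s^{c/2}\rceil,\quad\delta=s^{-2k-10},\quad\ell_0=\lceil s^{c/(10k')}\rceil,\quad\ell=\lceil(\log s)^{3/2}\rceil.$$

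A vector is *calm* if its sum over every interval of length at most $\ell_0$ has modulus at most $\ell_0^{2/3}$. A vector of independent, centered, uniformly bounded variables is calm with a factor of ten to spare, except with probability $\exp(-\ell_0^{1/4})$. The same holds for a centered Gaussian process with spectral density at most $(\log s)^C$.

The next proposition cancels a calm vector to polynomial accuracy by flipping a few bits.

**Proposition 3.** Let $y$ be calm and supported on $[t_0,s)$. Suppose that every interval of length $\ell$ in the window contains a position where $2$ may be added and one where $2$ may be subtracted. Then there are a vector $f$ of such changes and a sequence $U$ with $|U|_\infty\le s$, both vanishing before $t_0$, such that $R=y+f+S_LU$ satisfies $|R_t|\le s^c/4$ and
$$|R_t|\le(t-t_0)^{-\kappa k'/2}\le\delta/s^2\qquad(t\ge t_0+n,\ t\notin[s,s+n)).\tag{2}$$

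*Proof.* Shift time so that $t_0=0$, and let $\equiv$ denote congruence modulo $(1-z)^{2k'}$. Define the smoothing filter
$$\phi_m=1-\Big(1-\frac{1+z+\dots+z^{m-1}}m\Big)^{2k'}.\tag{3}$$
Then $y\equiv\phi_{\ell_0}y$ and $|\phi_{\ell_0}y|_\infty\le C\ell_0^{-1/3}$.

Call the positive multiples of $\ell_1=\lceil\ell_0^{1/4}\rceil$ nodes. By Lagrange extrapolation, each $z^t$ is congruent to a bounded combination of the next $2k'$ nodes. Replacing $\phi_{\ell_0}y$ in this way puts a load $o(1)$ on each node. Extrapolation also gives $1\equiv\sum_{i=1}^{2k'}e_iz^{\ell_1M^i}$, with $\sum|e_i|\le2$ if $M$ is a large constant.

Visit the nodes of the window from left to right. At a node with load at most $3$ in modulus, add $0$ or $\pm2$ to bring the load into $[-1,1]$, and pass the rest forward with the weights $e_i$. The change is actually made at a permitted position within distance $\ell$ before the node. The discrepancy is congruent to a combination of the following nodes with coefficients $O(\ell/\ell_1)$, which we also pass on. By induction all loads are at most $2+o(1)$.

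We obtain $y+f=(1-z)^{2k'}g+y_{\rm end}$. Here $|g|_\infty\le C\ell_0^{2k'+1}\le Cs^{c/4}$, and $y_{\rm end}$ is bounded by $3$ and supported on the $n$ positions after the window. Apply Proposition 2 to $g$. ∎

## IV. The Test Channel with Binary Inputs

This section shows that independent bits carry the full information rate $r$ through the filter $1/S$.

**Proposition 4.** Let $(X_t,W_t)_{t\ge0}$ be i.i.d., with $X_t$ a uniform sign and $H(X_0|W_0)>r$. Let $Y=X/S+KZ$, where $K>0$ and $Z$ is independent white Gaussian noise of unit variance. Then $E(T)=I(X_{[0,T)};Y_{[0,T)}\mid W)$ satisfies $\lim E(T)/T\ge r$.

*Proof.* By the chain rule, $E(T)=\sum_{t\le T}i(t)$, where $i(t)=I(X_0;Y_{[0,t)}|W)$ increases to a limit $i_\infty$. Suppose that $i_\infty<r$. For $t<h<T$,
$$H(X_t\mid X_{[0,t)},Y_{[0,h)},W)\ge H(X_0|W_0)-r>0,\tag{4}$$
$$I(X_{[0,h)};Y_{[h,T)}\mid Y_{[0,h)},W)=E(T)-E(T-h)-E(h)\le hi_\infty-E(h)=o(h).\tag{5}$$

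We choose constants $\varepsilon,\eta,m_0,\sigma,\nu$ in this order, and then let $T\to\infty$. Split $[0,T)$ into $m_0$ equal periods, and mark in each a block of length $h=\varepsilon T/m_0$. Let $\mathcal E$ be the union of the blocks. On each block, add up $\nu$ independent copies of $X_{[0,h)}$, and call the resulting vector $D$. Let $\mathcal S$ consist of the variables $(Y_{[0,h)},W_{[0,h)})$ of all the copies. Let $\mathbf M$ be the $T\times T$ lower triangular Toeplitz matrix of $1/S$.

*Step 1: $D$ is nearly invisible behind $X$.* Let $O=\mathbf M(X+D)+TZ$. The copies are independent given $\mathcal S$, so $I(D;O|\mathcal S,W)$ is at most the sum of the informations with a single copy present.

For a single copy, reveal $X$ up to the end of its block. Inside the block, $\mathcal S$ predicts the response to the copy with error variance $K^2$, so these observations give at most $hK^2/T^2$. The later observations give $o(h)$, by (5). Therefore $I(D;O|\mathcal S,W)=o(T)$, and
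$$I(D;\mathbf MD+TZ\mid\mathcal S)\le I(X,D;O\mid\mathcal S,W)\le i_\infty T+o(T).\tag{6}$$

*Step 2: three properties of $\mathbf M$.* Push the Cauchy integral for the coefficients of $1/S$ outside the unit circle, where $1/S(z)=S(1/z)$. This gives
$$\mathbf M_{t,t'}=S_{t'-t}+F(t-t'),\qquad F(x)=-\frac1{2\pi i}\oint_{|z-1|=T^{-1/2}}\frac{z^{-x-1}}{S(z)}\,dz.$$
The first term is a matrix of norm at most $1$. For $|x|\le T$ we have $|F^{(j)}(x)|\le e^{C\sqrt T}(2/\sqrt T)^j$. So on an interval of length $aT$, Taylor approximation of $F$ with $d$ terms has error at most
$$e^{C\sqrt T}\big(2ea\sqrt T/d\big)^d.\tag{7}$$
For a set $I$ of columns, write $\mathcal I(I)=\frac12\log\det(1+\nu T^{-2}\mathbf M_I^{\mathsf T}\mathbf M_I)$.

(a) *If $m_0$ is large, then $\mathcal I(\mathcal E)\ge(r-C\eta)T$.* By (7), all but $C\sqrt T$ singular values of $\mathbf M$ are at most $1+1/T$. Since $\det\mathbf M=e^{rT}$, the largest $C\sqrt T$ have product at least $e^{rT-1}$.

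Take $d$ to be a small multiple of $\sqrt T$, so that $(C/\varepsilon)^d\le e^{\eta\sqrt T/2}$. If $m_0$ is large, then on each period the function $t'\mapsto\sum_tv_tF(t-t')$ is within $e^{-\sqrt T}|v|_2$ of a polynomial of degree less than $d$. Extrapolation from $d$ equally spaced points of the block costs a factor $(C/\varepsilon)^d$. Hence
$$|\mathbf M^{\mathsf T}v|_2\le e^{\eta\sqrt T}\big(|\mathbf M_{\mathcal E}^{\mathsf T}v|_2+|v|_2\big)$$
for all $v$. Comparing the largest $C\sqrt T$ singular values proves (a).

(b) *If $\sigma$ is small, then $\mathcal I(I)\le\eta T/m_0$ for every interval $I$ of length $\sigma T$.* By (7), $\mathbf M_I$ is within norm $2$ of a matrix whose rank is an arbitrarily small multiple of $\sqrt T$. Its norm is at most $e^{C\sqrt T}$.

(c) *There is a polynomial $f$ of degree less than $\sigma T$, with $f(0)=1$, such that $|f|_2$ and $|\mathbf Mz^tf|_2$ are at most $C(\sigma)$ for $0\le t\le(1-\sigma)T$.* Truncate $\exp(-2\lambda\varrho z/(1-\varrho z))$, where $\varrho=1-a/\sqrt T$. Then $|f|_2\le e^\lambda$. On the contour defining $F$,
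$$|f|\le e^{-\lambda\sqrt T/a}+Te^{\lambda-(a-1)\sigma\sqrt T}.$$
Choose $a$, and then $\lambda$, large.

*Step 3: $D$ alone carries almost $rT$ nats.* Reveal $\mathcal S$ and the past of each copy. By (4), with probability at least $1-e^{-\nu/C}$, at least $\nu/C$ of the next signs have variance at least $1/C$. They are conditionally independent. Therefore
$$H(D|\mathcal S)\ge|\mathcal E|(\tfrac12\log\nu-C),\tag{8}$$
with $C$ depending only on $H(X_0|W_0)-r$.

Let $\mathbf Q=\nu^{-1}+T^{-2}\mathbf M_{\mathcal E}^{\mathsf T}\mathbf M_{\mathcal E}$. Estimate $D$ by $T^{-2}\mathbf Q^{-1}\mathbf M_{\mathcal E}^{\mathsf T}(\mathbf MD+TZ)$. Since $\mathbb E|D|_2^2=\nu|\mathcal E|$, the error $e$ satisfies $\mathbb Ee^{\mathsf T}\mathbf Qe\le2|\mathcal E|$. The Cholesky factorization gives
$$e^{\mathsf T}\mathbf Qe=\sum_t\big(e_t-l_t(e_{<t})\big)^2/\sigma_t^2.$$
Here $l_t$ is linear, and $\sigma_t^{-2}$ is the minimum of $f^{\mathsf T}\mathbf Qf$ over $f$ with $f_t=1$ and $f_{<t}=0$. An integer variable that can be estimated with mean-squared error $v$ has conditional entropy at most $\frac12\log(1+v)+C$. Thus
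$$H(D\mid\mathbf MD+TZ)\le\sum_t\tfrac12\log(1+\sigma_t^2)+C|\mathcal E|.\tag{9}$$

We have $\sigma_t^2\le\nu$ and $\sum_t\frac12\log(\nu/\sigma_t^2)=\mathcal I(\mathcal E)$. By (b), the last $\sigma T$ positions of the blocks contribute at most $\eta T$ to this sum, because a Schur complement is dominated by the corresponding principal submatrix. At all other positions (c) gives $\sigma_t\ge1$, if $\nu$ is large. Subtracting (9) from (8) and using (a),
$$I(D;\mathbf MD+TZ\mid\mathcal S)\ge(r-C\eta-C\varepsilon)T.$$
For small $\varepsilon$ and $\eta$ this contradicts (6). ∎

An entropy estimate of this kind only suggests that the binary sequences cover a fraction $e^{-o(T)}$ of the targets. The remaining sections close that gap.

## V. Dual Sequences and the Theta Function

Obstacles to covering correspond to sequences that are annihilated by the filter and stay close to the integers. We show that they cannot stay very close.

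Let $s=b\lceil b^c\rceil$ with $4\mid b$, let $G=H_6$, and let $\eta>0$ be a small constant. Call $(\gamma_t)_{t\ge b/4}$ a *dual sequence* if
$$|\langle Gz^t,\gamma\rangle|\le s^{-10}\ \ (t\ge b/4),\qquad|\gamma_t|\le\eta\ \ (t\ge s),\qquad\sum_{t\ge s}|\gamma_t|\le n.$$

**Proposition 5.** If a dual sequence has $|\gamma_t|>\eta$ for some $t\ge b/2$, then $\sum_t\|\gamma_t\|\ge s^{100c}$.

*Proof.* Let $\tau$ be the last such $t$. Put $m=\lfloor s^{1/(10A)}\rfloor$ and $T=9m^2$. We may assume that $\sum\|\gamma_t\|\le m^{1/5}$.

Let $\gamma'_t=\langle(1-z)^{100}z^t,\gamma\rangle$. Since $G_0=e^{-r}$, we have $|\gamma_\tau|\le C\eta$. So $|\gamma'_t|\le1/4$ for $t\ge\tau$, if $\eta$ is small. Proposition 2, with order $50$ and time origin $\tau+1$, gives
$$|\gamma'_t|\le C(T^{-23}+L^{-50}+s^{-10})\qquad(t\ge\tau+T/2).\tag{10}$$

Consider $\theta(z)=\sum_{i\in\mathbb Z}(-1)^iz^{i^2}$. Jacobi's transformation states that
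$$\theta(e^{-w})=\sqrt{\pi/w}\,\sum_{i\in\mathbb Z}e^{-\pi^2(i+1/2)^2/w}.$$
For $|\operatorname{Im}w|\le\pi$ and $0<\operatorname{Re}w\le1$, $|S(e^{-w})|$ is comparable to $e^{-2r\operatorname{Re}(1/w)}$. Moreover $2r<\pi^2/4$. Using the transformation where $\operatorname{Re}(1/w)\ge1$ and the trivial bound elsewhere, we get $|\theta/S|\le CT$ on $|z|=1-1/T$.

As $T^3\le L^2$, it follows that $|\theta/G|\le CT^7$ on this circle. Let $u$ consist of the first $T$ terms of $\theta/G$. Then $|u|_1\le CT^8$, and $Gu$ agrees with $\theta$ below degree $T$.

Let $t\ge\tau$ and $m<j\le2m$, and pair $Guz^{t-j^2}$ with $\gamma'$. The definition of a dual sequence and (10) give
$$\Big|\sum_{i\in\mathbb Z,\ i^2<T}(-1)^i\gamma'_{t-j^2+i^2}\Big|\le1/T.$$
The terms $i=\pm j$ contribute $\pm2\gamma'_t$. Reduce modulo $1$ and average over $j$. By the divisor bound, each nonzero difference $i^2-j^2$ occurs at most $C\sqrt m$ times. Hence
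$$\|2\gamma'_t\|\le Cm^{-1/2}\sum_{t'}\|\gamma_{t'}\|+1/T\le m^{-1/4}.$$
Since $|\gamma'_t|\le1/4$, we obtain $|\gamma'_t|\le m^{-1/4}$ for all $t\ge\tau$.

Consequently, on $[\tau,\tau+m^{1/800}]$ the sequence $\gamma$ is within $Cm^{-1/8}$ of a polynomial of degree less than $100$. This polynomial has modulus at least $\eta/2$ at $\tau$, so its average modulus on the interval is at least $1/C$. On this interval $\|\gamma_t\|=|\gamma_t|$. Therefore $\sum\|\gamma_t\|\ge m^{1/800}/C\ge s^{100c}$. ∎

We will be able to move bits only at a random set of positions. That set detects all such sequences simultaneously.

**Proposition 6.** Let $J\subset\mathbb Z$ be a stationary random set, where the event $t\in J$ is determined by the terms of an i.i.d. sequence with indices in $[t-4^k,t+2\cdot4^k)$. Suppose that $\Pr(t\in J)=\varepsilon_*\ge(\log s)^{-1/10}$. With probability at least $1-s^{-5}$, the set $J$ is *good*: every dual sequence with $\sum_{t\in J,\,t\ge b/4}\|\gamma_t\|\le2s^{4c}$ has $|\gamma_t|\le\eta$ for all $t\ge b/2$.

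*Proof.* Let $M=6\cdot4^k$ and fix a residue $a$. Let $J_a$ and $J'$ be the parts of $J$ in the classes $a$ and $a+M/2$ modulo $M$. These are independent Bernoulli sets. Except with probability $s^{-6}$, every interval of length $\ell$ in $[0,2s]$ contains at least $\varepsilon'\ell$ points of $J'$, where $\varepsilon'=\varepsilon_*/(2M)$. Fix such a $J'$.

*Step 1: prediction from $J'$.* We claim that the difference $\Delta$ of two dual sequences satisfies, for $b/4\le t<s$,
$$|\Delta_t|\le\sum_{i\ge1}w_i|\Delta_{t+i}|+\Gamma\sum_{t'\in J'\cap(t,t+\ell]}|\Delta_{t'}|+s^{-9},\tag{11}$$
where $\sum w_i\le1/2$ and $\Gamma=s^{o(1)}$.

Let $d=\lceil\ell^{0.6}\rceil$. Subtract from $(1-z)^d/G$ the principal part of its Laurent expansion on $|z-1|=1/d$. What remains is an entire function $U$. On the circles $|z-1|=1/d$ and $|z-1|=4/d$ we have $|(1-z)^d/G|\le(C/d)^d$. By Cauchy's formula, the same bound holds for the principal part when $|z-1|\ge2/d$, and for $U$ when $|z-1|\le2/d$, with two derivatives. Hence $R=(1-z)^d-GU$ has $|R|_1\le(C/d)^d$, while $|U|_1\le C^d$.

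Choose $d$ points $t+n_i$ of $J'\cap(t,t+\ell]$, spaced at least $\varepsilon'\ell/(2d)$ apart. Lagrange extrapolation gives $1-\sum a_iz^{n_i}=(1-z)^dQ$, where
$$\sum|a_i|\le(C/\varepsilon')^d=s^{o(1)},\qquad|Q|_1\le\binom\ell d\sum|a_i|=s^{o(1)}.$$
Pair $z^t(1-\sum a_iz^{n_i})=z^t(GUQ+RQ)$ with $\Delta$. The coefficients of $RQ$ have a majorant, independent of $t$, whose sum is at most $(C\ell/(\varepsilon'd^2))^d=o(1)$. This proves (11).

*Step 2: a small net.* Consider the dual sequences with $\sum_{J'}\|\gamma_t\|\le2s^{4c}$. Let $\eta_0=\eta/(4\Gamma\ell)$. On $J'\cap[b/4,2s]$, record the signed distance from $\gamma_t$ to the nearest integer, rounded toward zero to a multiple of $\eta_0$. There are at most $\exp(s^{5c})$ records.

Suppose that two sequences have the same record. We have $|\Delta_t|\le2\eta$ for $t\ge s$. Whenever $|\Delta_t|\le2\eta$ at a recorded position, $|\Delta_t|=\|\Delta_t\|\le2\eta_0$. So (11) and backward induction give $|\Delta_t|\le2\eta$ for all $t$. Thus $\sum_{J'}|\Delta_t|\le4s^{4c}$, and summing (11) gives $|\Delta|_1\le s^{5c}$.

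*Step 3: sampling.* Call a sequence heavy if the sum of $\|\gamma_t\|$ over the class $a$ is at least $s^{100c}/M$. From each record choose one heavy sequence, if there is any. By Chernoff's bound, its sum over $J_a$ exceeds $s^{99c}$ except with probability $\exp(-s^{99c})$. A union bound and Step 2 show that every heavy sequence under consideration has sum larger than $2s^{4c}$ over $J_a$.

Take a union bound over $a$. Then any dual sequence with $\sum_J\|\gamma_t\|\le2s^{4c}$ has $\sum_t\|\gamma_t\|<s^{100c}$, and Proposition 5 applies. ∎

## VI. Expansion of Sets of Targets

Write $x\in\mathbb R^s$ as $(x',x'')$, where the *early* part $x'$ has the coordinates $t<b/2$ and the *late* part $x''$ has the rest. The fiber of a set at $x'$ is its section in the late coordinates. Boxes are centered at the origin.

Let $P=\prod_{i<2k}(1-z^{2^i})=(1-z)^{2k}P_0$. This is the Thue–Morse pattern, with $4^k$ coefficients $\pm1$. Flipping bits that spell $-P$ adds $2P$.

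**Proposition 7.** Let $J$ be good. Let $B_0$ be a compact subset of a box with half-widths at least $1/s$, and with early and late volumes $V'$ and $V''$. Suppose that the set of $x'$ whose fiber has volume at least $e^{-2s^{2c}}V''$ has volume at least $e^{-m}V'$, where $m\le s^c$.

Let $\mathcal D$ be the set of sequences $d=2P\sum_{t\in I}z^t+S_LU$, with $I\subset J\cap[b/4,s-4^k]$ and $U$ supported on $[0,\infty)$, such that
$$|U|_\infty\le s^{13},\quad|d_t|\le s^{-3}\ (t<s),\quad|d_{s+t}|\le Cs^{4c}\ (t\ge0),\quad|d_{s+t}|\le t^{-10/c}\ (t\ge n).$$
Then, for a set of $x'$ of volume at least $e^{-m}V'/(4s)$, the fiber of $B_0+\mathcal D|_{[0,s)}$ fills a fraction $1-s^{-c/3}$ of a cube of half-width $\delta$ centered at one of its points.

*Proof.* *Step 1: the moves.* For $t\ge b/4$, let $v_t=2Pz^t-H_kU^{(t)}$ be the remainder given by Proposition 2 for $f=2P_0z^t$. Let $\mathcal T$ consist of all combinations, with coefficients in $[-1,1]$, of the generators
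$$s^{10}\sum_iG_iv_{t+i}\quad(b/4\le t<s+n/2),$$
$$\eta^{-1}(v_t-2Pz^t)\quad(s\le t<s+n/2),\qquad s^{-6}H_kz^t\quad(0\le t<s).$$
Each generator is a causal multiple of $S_L$. Put $\Lambda=\lceil s^{4c}\rceil$ and $J_0=J\cap[b/4,s-4^k]$. Since $k$ is large, $\sum_{t\in I}v_t+\Lambda\mathcal T\subset\mathcal D$ for every $I\subset J_0$. From now on these vectors are restricted to the window.

*Step 2: a set that has stopped growing.* Let $\alpha_B(x')$ be the volume of the fiber of $B$, divided by $V''$. Put $\beta=s^{-2c}/2$ and
$$\Phi(B)=\int\alpha_B^\beta\,dx',\qquad\partial(B,v)=\int\alpha_{B\cup(B+v)}^{\beta-1}\,\alpha_{B\triangle(B+v)}\,dx'.$$
Concavity and the translation invariance of $\Phi$ give the first of the inequalities
$$\Phi(B\cup(B+v))-\Phi(B)\ge\tfrac\beta2\,\partial(B,v),\qquad\partial(B\cup(B+v),v)\le2\,\partial(B,v).\tag{12}$$
For the second, the new symmetric difference lies in the union of $B\triangle(B+v)$ and its translate by $v$, and the weight has decreased.

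Include each $t\in J_0$ in $I$ independently with probability $\pi$. Set
$$B=B_0+\sum_{t\in I}\{0,v_t\}+i\mathcal T,\qquad\phi(\pi,i)=\mathbb E\log\Phi(B),\qquad0\le i\le\Lambda.$$
Always $e^{-m-1}V'\le\Phi(B)\le3V'$, and $\phi$ increases in both arguments. So for some $i<\Lambda$,
$$\phi((i+1)/\Lambda,i+1)-\phi(i/\Lambda,i)\le Cs^c/\Lambda.$$
Hence at some $\pi$ we have $\partial\phi/\partial\pi\le Cs^c$ and $\phi(\pi,i+1)-\phi(\pi,i)\le Cs^c/\Lambda$.

By the Margulis–Russo formula, $\partial\phi/\partial\pi$ is the sum over $t$ of the expected gain from including $t$. One inclusion at most doubles $\Phi$. So (12) and Markov's inequality give a realization $B$ with
$$\sum_{t\in J_0}\partial(B,v_t)\le Cs^{3c}\Phi(B),\qquad\partial(B,v)\le Cs^{-c}\Phi(B)\quad(v\in\mathcal T).$$

Now let $B^a$ be the union of the fibers with $a\le\alpha_B<2a$. Then
$$\int|B^a|\,a^{\beta-2}da\asymp V''\Phi(B),\qquad\int|B^a\triangle(B^a+v)|\,a^{\beta-2}da\le CV''\partial(B,v).$$
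To check the second bound, fix $x'$. The values of $a$ that retain exactly one of the two fibers have logarithmic measure at most $C\alpha_{B\triangle(B+v)}/\alpha_{B\cup(B+v)}$. The values that retain both are comparable to $\alpha_{B\cup(B+v)}$.

The sets $B^a$ whose early projection has volume below $e^{-m}V'/s$ contribute at most $Ce^{-m}V'V''/(\beta s)$ to the first integral, which is negligible. So some $B^*=B^a$ has projection of volume at least $e^{-m}V'/s$ and satisfies
$$\sum_{t\in J_0}\iota(v_t)\le Cs^{3c},\qquad\mathbb E_v\iota(v)\le Cs^{-c}.\tag{13}$$
Here $\iota(v)=|B^*\triangle(B^*+v)|/|B^*|$, and $v\in\mathcal T$ has independent uniform coefficients.

*Step 3: the spectrum of $B^*$.* Draw $g\in\mathbb R^s$ with density $|\widehat{1_{B^*}}|^2/|B^*|$, and extend it by zero. By Plancherel's theorem, $\iota(v)=4\mathbb E\sin^2\pi\langle g,v\rangle$. Put $\gamma_t=\langle g,v_t\rangle$.

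Since $B^*$ is a set, the triangle inequality gives $\iota(jv)\le j\iota(v)$. The identity $\sum_{j\ge1}j^{-2}\sin^2\pi jx=\pi^2x(1-x)/2$ on $[0,1]$ gives
$$\|x\|\le C\sum_{j\le s^2}j^{-2}\sin^2\pi jx+Cs^{-2}.$$
Hence, by (13), $\mathbb E\sum_{J_0}\|\gamma_t\|\le Cs^{3c}\log s$. Also, if $|\langle g,w\rangle|>1$ for some generator $w$, then $\mathbb E_v\sin^2\pi\langle g,v\rangle\ge1/4$. Therefore, except with probability $s^{-c/2}$,
$$\sum_{J_0}\|\gamma_t\|\le s^{4c}\quad\text{and}\quad|\langle g,w\rangle|\le1\ \text{ for all generators }w.$$

Take such a $g$. The third family of generators and the formula for $U^{(t)}$ give $|\gamma_t|\le Cs^6(t-s)^{1-k/2}$ for $t\ge s+n/2$. Together with the first two families, this shows that $\gamma$ is a dual sequence. As $J$ is good, $|\gamma_t|\le\eta$ for $t\ge b/2$.

Using the third family again, $|\langle g,Pz^t\rangle|\le Cs^6$ for $t\ge b/2$. The $j$th coefficient of $1/P$ is at most $(j+1)^{2k}$. So $|g_t|\le Cs^{2k+7}$ at every late coordinate.

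It follows that $\iota(w)\le5s^{-c/2}$ for every late vector $w$ with $|w|_\infty\le\delta$. Average over $w$ and apply Markov's inequality. At least half of the points of $B^*$ are centers of late cubes filled to a fraction $1-s^{-c/3}$. The fibers of $B^*$ have equal volumes up to a factor $2$, so at least a quarter of them contain such a point. ∎

## VII. Induction on the Window Length

### A. Two Tools

The first tool lets a rare event in one system be compared with a typical event in a slightly less random system.

**Proposition 8.** Let $(a_t,Z_t)$ be i.i.d. discrete pairs, with $a_t$ taking each of its values with probability at least $p_0$. Suppose that $\Pr(Z|a)\le e^\Lambda\Pr(Z|a')$ for all $a,a',Z$, where $\Lambda\ge1$. Suppose also that there is $a^*$ such that every $a$ has a value $Z$ with $\Pr(Z|a)\ge\varepsilon$ and $\Pr(Z|a^*)\ge\varepsilon$.

Let $F$ be an event determined by $(Z_t)$. Let $\Omega$ be determined by $(a_t)$ and independent randomness, with $\Pr(\Omega)\ge3/4$. Then
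$$\Pr(F\cap\Omega)\ge\tfrac14\Pr(F)^{2/\lambda},\qquad\lambda=\varepsilon p_0/(C\Lambda^2).$$
This remains true if independent standard Gaussian pairs with correlation $1/2$ are appended to the sequence.

*Proof.* We show that, for positive $f$,
$$\mathbb E\log\mathbb E[f(Z)|a]\ge\lambda^{-1}\log\mathbb Ef^\lambda.\tag{14}$$

Consider one pair. Let $g(a)=\mathbb E[f|a]$, and let $D\le\Lambda$ be the oscillation of $\log g$. Some $a$ has $|\log(g(a)/g(a^*))|\ge D/2$. At the value $Z$ shared by $a$ and $a^*$, we then have $|\log(f(Z)/g)|\ge D/4$ for one of the two.

For $\lambda\le1/2$, we have $x^\lambda\le1+\lambda(x-1)-\lambda(\sqrt x-1)^2$. Apply this to $x=f/g$. Since $\lambda D\le1$,
$$\mathbb Ef^\lambda\le\big(1-\lambda\varepsilon p_0\min(1,D^2)/C\big)\,\mathbb Eg^\lambda.$$
By Hoeffding's lemma, $\mathbb Eg^\lambda\le\exp(\lambda\mathbb E\log g+\lambda^2D^2/8)$. These two bounds give (14). For a Gaussian pair, (14) is Borell's inequality [10], valid for $\lambda\le3/4$.

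Inequality (14) passes to finite products one coordinate at a time, by the convexity of $u\mapsto\log\mathbb Ee^u$. It passes to infinite products by martingale convergence. Let $f$ decrease to $1_F$. Markov's inequality shows that $\Pr(F|(a_t))\ge\Pr(F)^{2/\lambda}$ with probability at least $1/2$. Intersect this event with $\Omega$. ∎

The second tool is the marriage theorem for measures, a case of Kellerer's duality [12]. Let $\mathcal R$ be a Borel relation between Polish spaces that carry finite measures $\nu_1,\nu_2$. Consider the measures on $\mathcal R$ whose marginals are dominated by $\nu_1$ and $\nu_2$. The supremum of their masses equals
$$\inf_F\ \big(\nu_1(F^c)+\nu_2(\mathcal R(F))\big).\tag{15}$$

### B. The Induction Hypothesis

Give each position $t\in\mathbb Z$, independently, a uniform sign $X_t$ and an independent *type*: hidden, free or idle. Its *label* is its type, together with $X_t$ unless the type is hidden.

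At stage $0$, the hidden type has probability greater than $r/\log2$, the free type has positive probability, and the two sum to less than $p$. Stage $j+1$ is obtained in two steps, with $\varepsilon_j=\varepsilon/(j+1)^2$.

1. With probability $\varepsilon_j$, each idle position receives a new uniformly chosen type and sign.
2. Each position that is now idle becomes free with probability $\varepsilon_j$, as decided by independent *coins*. These positions are *fresh*. The coins also assign each of them one of three colors at random.

We take $\varepsilon$ so small that the idle probability always exceeds $1-p$. The signal at stage $j$ is
$$\xi=X+2^jK\,S_Lu,$$
where $u$ is two-sided white Gaussian noise and $K$ is a large constant. The side information $\mathcal F$ consists of all labels and of $(\xi_t)_{t<0}$. The window lengths are $s_{j+1}=s_j\lceil s_j^c\rceil$, and $s_0$ is chosen after $\varepsilon$ and $K$. Note that $j\le C\log\log s_j$.

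A *modification* of the window $[0,s)$ is a sequence $d=f+S_LU$ supported on $[0,\infty)$. Here $f$ flips the signs at some free positions of the window, and
$$|U|_\infty\le s^{k'},\qquad|d_{s+t}|\le s^{5c}\ (t\ge0),\qquad|d_{s+t}|\le s^2t^{-10/c}\ (t\ge n).\tag{16}$$
Its *output* is $\xi+d$ restricted to the window. A box is *admissible* if its half-widths satisfy
$$w_t\ge1/s,\qquad w_t\le2/s\ \ (t\ge s/4),\qquad\textstyle\sum w_t\le s^{6c}.$$

**Proposition 9.** Let $s=s_j\le L^{2A}$. There are an admissible box, a modification, and an event $\Omega$ with $\Pr(\Omega)\ge1-s^{-2}$, with the following property. Given $\mathcal F$, the law of the output restricted to $\Omega$ is at most $e^{s^c}$ times the uniform law on the box. The box is deterministic. The modification and $\Omega$ depend on $\mathcal F$, on the window of $\xi$, and on independent randomness.

The proof uses two general observations.

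*Reduction to sets.* Let $F$ be an event depending on $\mathcal F$ and the window. Given $\mathcal F$, let $v(F)$ be the fraction of the box covered by outputs of modifications of windows in $F$. Suppose that
$$\mathbb E\,v(F)\ge e^{-s^c}\quad\text{whenever }\Pr(F)\ge s^{-3}.\tag{17}$$
Apply (15) with $\nu_1$ the law of $(\mathcal F,\text{window})$, and $\nu_2$ equal to $e^{s^c}$ times the product of the law of $\mathcal F$ and the uniform law. This gives the conclusion of Proposition 9 with failure probability $2s^{-3}$.

*Perturbation.* Suppose that the conditional law of the window given the side information changes by an average total variation $\epsilon'$. Use the same rule, and retain only the common part of the two laws. The conclusion survives, and the failure probability grows by at most $\epsilon'$.

### C. The First Stage

Let $h_L$ be the differential entropy of $\xi_0$ given $\mathcal F$. We compute it over a block of length $T$, condition also on the past of $X$ and $u$, and let $L\to\infty$. With $Y$ and $\mathbf M$ as in Section IV,
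$$\liminf h_L\ge\tfrac12\log(2\pi eK^2)-r+T^{-1}I(X;Y_{[0,T)}\mid\text{labels}).$$

Write $K^{-2}=K_1^{-2}+K_2^{-2}$. Since $\mathbf M^{\mathsf T}\mathbf M\succeq1$, the pair $(X+K_1Z',\ \mathbf MX+K_2Z'')$ is a degraded version of $Y$. Take $W_t$ to be the label together with $X_t+K_1Z'_t$. If $K$ is large, then $H(X_0|W_0)>r$. By the chain rule and Proposition 4, the last term above has lower limit at least $I(X_0;X_0+K_1Z'_0|\text{label})+r$. Letting $K_1\downarrow K$,
$$\liminf h_L\ge h(X_0+KZ_0\mid\text{label}).$$

The variance of $(S_Lu)_0$ tends to $1$. So for the fixed length $s=s_0$, the conditional relative entropy of the window given $\mathcal F$, with respect to the product law of $X+KZ$ given the labels, tends to zero. By perturbation it suffices to prove (17) for this product law.

Discard from $F$ the negligible event that the window is not calm with room to spare, or that the free positions fail the hypothesis of Proposition 3. With probability at least $s^{-3}/4$, the conditional probability of what remains is at least $s^{-3}/4$. On a cube of half-width $\delta$ near a calm point, the product density varies by a factor of at most $2$. So $F$ fills a fraction $s^{-3}/8$ of some such cube.

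Let $w$ range over the vectors that vanish in the first $n$ coordinates, and whose other coordinates are multiples of $2\delta(1+1/s)$ in $[-1/s,1/s]$. Apply Proposition 3 to the center of the cube minus $w$. It translates the cube to the center $w+R$. By (2), the translates are disjoint. They lie in the admissible box with half-widths
$$s^c\ \text{ in the first }n\text{ coordinates},\qquad s^{-1}+s^{-2}\ \text{ in the others},\tag{18}$$
and they occupy a fraction $e^{-Cn\log s}$ of it. This proves (17).

### D. The Induction Step

Let $b=s_j$ and $s=s_{j+1}$.

**Step 1: concatenation.** Apply the stage-$j$ rule to each of the $s/b$ subwindows, and add the modifications. The sum satisfies (16) with a factor $2$ to spare. The event $\Omega$ that all the rules succeed has probability at least $1-1/b$.

On each subwindow, the tails of the earlier modifications are a shift determined by the past. They enlarge the first $\lceil b^{c/2}\rceil$ half-widths by at most $2b^{5c}$, and the others by at most $b^{-2}$. So on $\Omega$ the output lies in a fixed box $\mathfrak B'\times\mathfrak B''$, split into early and late parts. Given $\mathcal F$, its density is at most $e^{s^{2c}}$ times uniform, and the density of its early part is at most $e^{b^c}$ times uniform.

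Fibers of relative volume below $e^{-2s^{2c}}$ therefore carry mass at most $e^{-s^{2c}}$. This gives the following fact.

> **(\*)** The outputs on any subevent of $\Omega$ with conditional probability at least $e^{-s^{c/2}}$ contain a compact set $B_0$ to which Proposition 7 applies, with $m=b^c+s^{c/2}+1$.

**Step 2: use of the fresh positions.** Put $t\in J$ if the positions of the first color in $[t-4^k,t+2\cdot4^k)$ are exactly $t,\dots,t+4^k-1$, and their signs spell $-P$. These patterns are disjoint, and Proposition 6 applies. Except with probability $s^{-4}$, the set $J$ is good and each of the other two colors satisfies the hypothesis of Proposition 3. We then say that the fresh positions are good.

The third color moves cubes in the late coordinates. Let $x''$ be within $s^{-2}$ of $\mathfrak B''$, and let $w$ be a late vector such that $2w$ is calm. Write $x''=x_1+x_2$, where $|x_1|_\infty\le4/b$, and $x_2$ is supported on the first quarters of the subwindows after the first. By admissibility, $x_2$ has $\ell^1$ norm at most $3b^{6c}$ on each quarter.

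Let $\phi$ be the filter (3) with $m=\lceil s^{7c}\rceil$. Then $|\phi x_2|_\infty\le Cs^{-c}$, and $x_2-\phi x_2=(1-z)^{2k'}g$. Here $|g|_\infty\le s^{14ck'+1}$, and $g$ vanishes before time $b$. Apply Proposition 2 to $g$ with time origin $b/2$. Since $c\le\kappa/100$, the remainder at time $b/2+t$ is at most $s^{-1}(1+t)^{-\kappa k'}$.

Now apply Proposition 3 to the calm vector $x_1+\phi x_2-w$, with $t_0=b/2$. Altogether, a cube centered at $x''$ is translated to the center $w+R$, where $R$ obeys the bounds of Proposition 3 up to a factor $2$. The early coordinates do not change.

**Step 3: a noisy version of stage $j+1$.** Couple the two stages, using the noise $(u+\sqrt3u')/2$ at stage $j+1$, with $u'$ independent. Before the coins are tossed, make two further changes:

- Add to each $\xi_t$ an independent integer $e_t$ with $\Pr(e_t=i)\propto s^{-8|i|}$.
- With probability $s^{-8}$, replace each label by a uniformly random one, leaving $\xi_t$ unchanged.

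Call the result $(\tilde\xi,\tilde{\mathcal F})$, where $\tilde{\mathcal F}$ includes the coins. Fresh positions and modifications are defined through the noisy labels. We prove (17) for this system.

Let $\Pr(F)\ge s^{-3}$, and discard the event that the fresh positions are not good. With probability at least $s^{-3}/4$ over the coins, $F$ has conditional probability at least $s^{-3}/4$. Fix such coins.

Apply Proposition 8. Here $a_t$ is the type and sign at stage $j$, $Z_t$ is the noisy label together with the new sign plus $e_t$, and $a^*$ is idle. We have $\Lambda\le C\log s$, and $\varepsilon_j/7$ serves as $\varepsilon$. Thus
$$\Pr(F\cap\Omega)\ge4\omega,\qquad\omega=e^{-(\log s)^4}.$$

Let $\mathcal G$ be generated by $\mathcal F$, $u'$, and all random choices made after stage $j$. It determines both $\tilde{\mathcal F}$ and $\tilde\xi-\xi$. Given $\mathcal F$, it is independent of the window of $\xi$. Hence (\*) holds conditionally on $\mathcal G$.

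Except with probability $\omega$, the window contains at most $\sqrt{\ell_0}$ corrupted labels, and $\tilde\xi-\xi$ is calm with room to spare. So with probability at least $\omega$ over $\mathcal G$, these properties hold and $\Pr(F\cap\Omega|\mathcal G)\ge\omega$. Fix such a value of $\mathcal G$.

Flips made by the stage-$j$ rule at corrupted positions may be illegal in the noisy system. Restrict to their most likely pattern, which costs a factor $2^{-\sqrt{\ell_0}}$, and omit them. By (\*), there are a set $B_0$ and a single calm vector $y$ such that every point of $B_0+y$ is the output of a modification of a window in $F$.

We now make three further changes.

1. Cancel $y$ by Proposition 3, using the second color and $t_0=0$. This leaves a translate of $B_0$.
2. Apply Proposition 7, using the first color.
3. For each early point it provides, translate the nearly full cube to all the grid points $w$ of Section VII-C, now in the late coordinates. This uses the third color, as in Step 2.

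The total modification satisfies (16). Define the new box as follows. Its early part is $\mathfrak B'$, enlarged by $s^c$ in the first $n$ coordinates and by $s^{-2}$ in the others. Its late part is (18). This box is admissible and does not depend on $F$. We have covered a fraction $e^{-m-Cn\log s}$ of it, with $m$ as in (\*). Therefore
$$\mathbb E\,v(F)\ge\tfrac14s^{-3}\,\omega\,e^{-b^c-Cn\log s}\ge e^{-s^c}.$$

**Step 4: removing the noise.** Let $W_t$ consist of $e_t$ and the true label before the coins are tossed. By stationarity, $I(W;\tilde\xi_{[0,s)}|\tilde{\mathcal F})$ is $s$ times a difference of two entropy rates. This difference is
$$\lim_TT^{-1}I(W;\tilde\xi_{[0,T)}\mid\text{noisy labels, coins})\le H(W_0\mid\text{noisy label})\le Cs^{-8}\log s.$$

By Pinsker's inequality, adding $W$ to the side information is a perturbation of size at most $s^{-3}$. The enlarged side information determines that of the true stage $j+1$. Except with probability $Cs^{-7}$, the window is uncorrupted, and then our modification is legal for the true system. The total failure probability is below $s^{-2}$. Averaging over the extra variables completes the proof of Proposition 9. ∎

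### E. Proof of Proposition 1

Let $s=s_{j+1}$ be the first length that is at least $2L^A$. Then $s\le L^{2A}$, and $\delta=s^{-2k-10}$ lies in the required range. Place the record in the last $N$ positions of the window.

Extend $\mathcal A$ randomly to $\mathbb Z$. Generate the stage-$j$ system, and toss the coins directly on its idle positions. Do this so that all hidden, free and fresh positions lie in $\mathcal A$, which is possible because their total probability is below $p$. Let $w$ equal $y+X1_{\mathcal A^c}$ on the record and $0$ elsewhere.

With probability at least $0.8$, all of the following hold:

- The fresh positions are good.
- The vector $2w$ is calm.
- Given $\mathcal F$, the event $\Omega\cap\{|u_t|\le L(1+|t|)\text{ for all }t\}$ has probability at least $1/2$.

Then (\*) and Proposition 7 give a late cube of half-width $\delta$ that is filled by outputs to a fraction $1-s^{-c/3}$. Translate it by Step 2 to the center $w+R$. On the record, $|R_t|\le2\delta/s^2$.

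Project onto the record. For all but a fraction $s^{-c/4}$ of the vectors $\zeta\in[-\delta,\delta]^N$, the vector $w+\zeta$ is the restriction of an output. Every output is a sign vector, which agrees with $X$ off $\mathcal A$, plus a shaped vector. Subtracting $X1_{\mathcal A^c}$ proves the proposition. ∎
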